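# Transition state theory for the Gross-Pitaevskii field: thermal decay of Bose-Einstein condensates with long-range interaction in the limit of infinitely many modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the thermal decay rate of a trapped Bose-Einstein condensate with attractive contact and $1/r$-interaction from the complete radial Gross-Pitaevskii field. At fixed particle number, the harmonic transition state rate vanishes as a power of the number of oscillator modes, and we determine the exponent. If the thermal cloud is added to the particle number, the rate including all anharmonic terms converges to a limit independent of the basis. Its low-temperature prefactor is a convergent product over the exact Bogoliubov frequencies. The rate also bounds the probability of collapse under the Hamiltonian dynamics, uniformly in the number of modes. The required properties of the energy landscape are proved, for every trap and every strength of the $1/r$-interaction, in an interval above the critical scattering length.

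## 1. Introduction

A trapped Bose-Einstein condensate (BEC) with negative scattering length is metastable. Thermal fluctuations can carry it over an energy barrier, beyond which it collapses. The same holds with an additional attractive $1/r$-interaction [1], for which numerical solutions of the Gross-Pitaevskii equation (GPE) show a stable and an unstable state merging at a critical scattering length [2].

Stoof [3] and Huepe *et al* [4] obtained decay rates from one collective coordinate, and self-gravitating condensates near the critical point were recently studied by Chavanis [5]. Junginger, Dorwarth, Main and Wunner [6] applied transition state theory (TST) to two coupled Gaussians, that is, to three degrees of freedom, with normal forms up to fourth order in the actions. They pointed out that the product over all Bogoliubov-de Gennes (BdG) frequencies should diverge or vanish, and regarded a treatment of the full field as unpromising. They expected convergence from larger variational spaces and higher normal form orders. A later study with up to five Gaussians found that the higher frequencies and couplings had not yet converged [7].

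For real scalar fields, the limit of infinitely many modes is better understood. Berglund, Di Gesù and Weber [8] showed that a Wick counterterm turns a vanishing prefactor into a regularized determinant, and we borrow this idea. TST rates of wave equations were derived in references [9, 10], and gradient systems with trace-class Hessian corrections were treated in reference [11]. These works concern stable potentials without a constraint on the norm. For the GPE, the energy is unbounded below and the divergence comes from that constraint. Gibbs measures at fixed renormalized norm were constructed in one dimension by Dinh and Rougerie [12].

In this paper, we take the limit of infinitely many modes for the radial model of reference [6], without truncating the Hamiltonian in powers of the amplitudes. At low scaled temperature $\varepsilon$ the result is

$$
\Gamma=\mathcal P\,e^{-\Delta E/\varepsilon}\,[1+O(\sqrt\varepsilon)],\qquad
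\mathcal P=\frac{\omega_1^{\rm s}}{2\pi}\,e^{\theta}\prod_{j=2}^\infty\frac{\omega_j^{\rm s}}{\omega_j^{\rm u}}\,e^{\theta/j},\qquad
\theta=\frac{\mu_{\rm s}-\mu_{\rm u}}{4\gamma}. \tag{1}
$$

Here $\omega_j$ and $\mu$ are the exact BdG frequencies and chemical potentials of the stable (s) and unstable (u) state, $\Delta E$ is the barrier, and $4\gamma$ is the radial level spacing of the trap.

We first map the field to canonical coordinates and define the rate. We then treat the harmonic approximation, the full rate and its relation to the dynamics, and finally prove the existence of the transition state.

## 2. Theory

We use the scaled units of reference [6], writing $\gamma^2$ for the scaled trap strength and $1/\varepsilon$ for the scaled inverse temperature. All wave functions are radial. The GPE and its energy are

$$
i\partial_t\psi=(h-g|\psi|^2-2\kappa\Phi)\psi,\qquad h=-\Delta+\gamma^2r^2,\qquad \Phi=r^{-1}*|\psi|^2, \tag{2}
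$$

$$
E(\psi)=\langle\psi,h\psi\rangle-W(\psi),\qquad W(\psi)=\int\Big(\frac g2|\psi|^2+\kappa\Phi\Big)|\psi|^2\,d^3r .
$$

Here $g=-8\pi a_{\rm sc}>0$. The monopolar BEC has $\kappa=1$, and we allow any $\kappa\ge0$. The radial eigenfunctions $e_0,e_1,\dots$ of $h$ have eigenvalues $\gamma(4j+3)$.

Let $\mathcal H$ be the form domain of $h$, let $B=L^{12/5}\cap L^4$, and let $\|\cdot\|$ be the $L^2$ norm. By the Hardy-Littlewood-Sobolev inequality, $W$ is a continuous quartic polynomial on $B$. The space $\mathcal H$ embeds compactly in $L^p$ for $6/5<p<6$. In particular, $|\langle f,\psi\rangle|\le C\|f\|_{\mathcal H}\|\psi\|_B$. Constants $c,C>0$ never depend on $\varepsilon$ or on the number of modes.

### 2.1. Transition state theory for the field

We use the following two properties, which make precise the picture of a well with a single exit.

**(A)** There are positive normalized stationary states $\phi_{\rm s},\phi_{\rm u}$ with $\Delta E=E_{\rm u}-E_{\rm s}>0$. The second variation of $E$ along real directions on the unit sphere is positive definite at $\phi_{\rm s}$. At $\phi_{\rm u}$ it is nondegenerate with exactly one negative direction.

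**(B)** The unit sphere of $\mathcal H$ has a phase-invariant open subset $\Omega$ on which $W$ is bounded, with $\phi_{\rm s}\in\Omega$ and $\phi_{\rm u}\in\partial\Omega$. For every neighbourhood $\mathcal U$ of the circle $\{e^{i\vartheta}\phi_{\rm u}\}$, one has $\inf_{\partial\Omega\setminus\mathcal U}E>E_{\rm u}$.

We assume (A) until section 3.4, where both properties are proved near the critical scattering length. Property (B) is needed only in section 3.3.

With $d$ degrees of freedom and unit norm, harmonic TST gives [6]

$$
\Gamma_d^{\rm h}=\frac{\omega^{\rm s}_{1,d}}{2\pi}\,e^{-\Delta E_d/\varepsilon}\prod_{j=2}^d\frac{\omega^{\rm s}_{j,d}}{\omega^{\rm u}_{j,d}} . \tag{3}
$$

### 2.2. Variational spaces and mapping to phase space

Let $X_d$ be the complex span of $d+1$ independent real functions in $\mathcal H$, one of which is $e_0$. We require that the distance from each element of $\mathcal H$ to $X_d$ tends to zero. One example is the oscillator basis $e_0,\dots,e_d$. Another consists of Gaussians $e^{-b_ir^2}$ with $b_0=\gamma/2$ and fixed distinct $b_i$ accumulating in $(0,\infty)$.

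The time-dependent variational principle projects equation (2) onto $X_d$ and conserves $E$ and $n=\|\psi\|^2$. Following Holstein and Primakoff [13], we write

$$
\psi=e^{i\vartheta}\Big(\sqrt{n-\|\chi\|^2}\;e_0+\chi\Big),\qquad \chi\in Y_d=X_d\cap e_0^\perp .
$$

Since $\operatorname{Im}\langle\psi,d\psi\rangle=n\,d\vartheta+\operatorname{Im}\langle\chi,d\chi\rangle$, the components of $\chi$ are canonical coordinates. They cover the reduced phase space up to a null set.

Let $A=h-3\gamma$ on $e_0^\perp$, with eigenvalues $4\gamma j$. We equip $\mathcal Y=\mathcal H\cap e_0^\perp$ with the norm $\|\chi\|_A^2=\langle\chi,A\chi\rangle$. The orthogonal projectors $\Pi_d$ of $\mathcal Y$ onto $Y_d$ tend strongly to the identity. The Ritz matrix $A_d$ of $A$ on $Y_d$ has inverse $\Pi_dA^{-1}\Pi_d$, and

$$
\sigma_d=\operatorname{tr}A_d^{-1}\to\infty .
$$

By equipartition, $\varepsilon\sigma_d$ is the norm of the ideal thermal cloud. We add this cloud to the condensate by choosing

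$$
n=1+\varepsilon\sigma_d. \tag{4}
$$

The Hamilton function $E-3\gamma n$ then reads

$$
H_{d,\varepsilon}=\|\chi\|_A^2+V(\chi,m),\qquad V(\chi,m)=-W(\sqrt{1-m}\,e_0+\chi),\qquad m=\|\chi\|^2-\varepsilon\sigma_d . \tag{5}
$$

The function $V$ is analytic on $B\times(-\infty,1)$ and independent of $d$. We write $H$ for the Hamilton function at $\varepsilon=0$, defined on the unit $L^2$ ball of $\mathcal Y$.

Let $\chi_*$ represent $\phi_*$, where $*={\rm s},{\rm u}$, and put $m_*=\|\chi_*\|^2$. The $e_0$ component of the stationary GPE gives

$$
\nu:=\partial_mV(\chi_*,m_*)=3\gamma-\mu_*>0 .
$$

The quadratic part of $H(\chi_*+z)$, with $z=x+iy$, is therefore

$$
\|z\|_A^2+\nu\|z\|^2+q(z)=\langle x,L_+x\rangle+\langle y,L_-y\rangle . \tag{6}
$$

Here $q(z)$ is half the second derivative of $V$ in the direction $(z,2\operatorname{Re}\langle\chi_*,z\rangle)$, so that $|q(z)|\le C\|z\|_B^2$.

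The form $L_-$ is the restriction of $h-g\phi_*^2-2\kappa\Phi-\mu_*$ to $e_0^\perp$. It is positive, because the ground state $\phi_*$ of that operator is not orthogonal to $e_0$. The linearized equations $\dot x=L_-y$, $\dot y=-L_+x$ are the BdG equations without the phase mode. The numbers $\omega_j^{-2}$ are the eigenvalues of $L_-^{-1}L_+^{-1}$.

At the saddle, exactly one of these eigenvalues is negative. We call it $-\lambda^{-2}$, and label the remaining frequencies $\omega_2^{\rm u}\le\omega_3^{\rm u}\le\dots$. Its eigenvector $\ell\in\mathcal Y$ defines the reaction coordinate:

$$
L_+L_-\ell=-\lambda^2\ell,\qquad\langle\ell,L_-\ell\rangle=1,\qquad\xi=\langle\ell,\operatorname{Re}z\rangle . \tag{7}
$$

On $\mathcal Y$, the form (6) is represented by an invertible operator of the type identity plus compact. The implicit function theorem thus gives, for large $d$, unique nearby critical points $\chi_{*,d}$ of $H$ on $Y_d$, with

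$$
\|\chi_{*,d}-\chi_*\|_A\le C\|(1-\Pi_d)\chi_*\|_A . \tag{8}
$$

Quantities defined at these points carry an index $d$. The Hessians and the operators $L_-^{-1}L_+^{-1}$ converge in norm on $\mathcal Y$. Hence $\lambda_d\to\lambda$ and, with a suitable choice of sign, $\ell_d\to\ell$ in $\mathcal Y$.

**Convention.** At the saddle we henceforth replace $q$ by $q+2\lambda^2\xi^2$, and likewise for finite $d$. By equation (7), this changes the eigenvalue $-\lambda^{-2}$ to $\lambda^{-2}$ and leaves the others unchanged. The form (6) becomes positive definite, with frequencies $\lambda,\omega_2^{\rm u},\omega_3^{\rm u},\dots$. On the surface $\xi=0$ it is unaltered.

### 2.3. Thermal fluctuations

Let $\zeta=\sum_jc_jf_j$, where the $f_j$ are an orthonormal basis of $\mathcal Y$ and the $c_j$ are independent complex Gaussians with $\mathbb E|c_j|^2=1$. Its projection $\zeta_d$ onto $Y_d$ has density proportional to $e^{-\|\zeta_d\|_A^2}$. Define

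$$
\mathcal N_d=\|\zeta_d\|^2-\sigma_d,\qquad \Theta=\|\zeta_d\|_B^2+|\mathcal N_d| .
$$

We use Fernique's theorem [14] in the following form: every nonzero centred Gaussian vector $\zeta'$ in $B$ satisfies $\mathbb E\exp(c\|\zeta'\|_B^2/\mathbb E\|\zeta'\|_B^2)\le2$, with a universal $c$.

**Lemma.**

(i) The projection $\zeta'$ of $\zeta$ onto any closed subspace satisfies $\mathbb E\|\zeta'\|_B^2\le C$. If the subspace is orthogonal to $e_1,\dots,e_K$, the bound improves to $CK^{-1/8}$.

(ii) The pair $(\zeta_d,\mathcal N_d)$ converges in mean square in $B\times\mathbb R$, to a limit independent of the spaces $X_d$. Moreover, $\sup_d\mathbb Ee^{c\Theta}<\infty$ for some $c>0$.

(iii) A real quadratic form with $|q(z)|\le\|z\|_B^2$ is represented on $\mathcal Y$ by an operator of trace norm at most $C$.

*Proof.* The variance of $\zeta'(r)$ is the supremum of $|f(r)|^2$ over $f$ in the subspace with $\|f\|_A=1$. For $u=rf$, with norms taken on the half-line,

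$$
|u(r)|^2\le r\|u'\|^2,\qquad |u(r)|^2\le2\|u'\|\,\|u\|_{L^2(r,\infty)},\qquad \|u\|_{L^2(r,\infty)}\le C\min(r^{-1},K^{-1/2}).
$$

For a general subspace these hold with $K=1$. The variance is therefore at most

$$
C\min(r^{-1},r^{-3},K^{-1/2}r^{-2})\le CK^{-1/8}\min(r^{-5/4},r^{-11/4}).
$$

The powers $6/5$ and $2$ of this function are integrable over $\mathbb R^3$, which proves (i). Dominated convergence gives $\zeta_d\to\zeta$.

Next, $\mathbb E|\mathcal N_d-\mathcal N_{d'}|^2=\|A_d^{-1}-A_{d'}^{-1}\|_{\rm HS}^2\to0$, because $A^{-1}$ is Hilbert-Schmidt. The same identity applies to spaces from two different sequences. If $a_j\ge4\gamma j$ are the eigenvalues of $A_d$, then

$$
\mathbb Ee^{t\mathcal N_d}=\prod_j\frac{e^{-t/a_j}}{1-t/a_j}\le\exp\Big(t^2\sum_ja_j^{-2}\Big),\qquad |t|\le\tfrac12\min_ja_j . \tag{9}
$$

Together with Fernique's theorem, this proves (ii).

Part (iii) is Goodman's theorem [14]. For a finite family $f_j$ that is orthonormal over the reals, let $\zeta'$ be the corresponding projection of $\zeta$. Then $|\sum_j q(f_j)|=2|\mathbb Eq(\zeta')|\le2\mathbb E\|\zeta\|_B^2$. Apply this in the positive and negative spectral subspaces. ∎

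We regard $\mathcal Y$ as a real Hilbert space and write the form (6) as $1+T$, where $T=\nu A^{-1}+Q$ and $Q$ represents $q$. Similarly, $T_d=\nu_dA_d^{-1}+Q_d$. The forms $q_d$ converge uniformly on the unit ball of $B$, so part (iii) gives $Q_d\to Q$ in trace norm. Hence $T_d\to T$ in Hilbert-Schmidt norm.

The regularized determinant $\det_2(1+T)=\det[(1+T)e^{-T}]$ is continuous in that norm, and vanishes only if $1+T$ is singular [15]. Consequently,

$$
D_d:=\det(1+T_d)\,e^{-2\nu_d\sigma_d}={\det}_2(1+T_d)\,e^{\operatorname{tr}Q_d}\;\longrightarrow\;D:={\det}_2(1+T)\,e^{\operatorname{tr}Q}>0 . \tag{10}
$$

### 2.4. Thermal decay rates

Since $E$ is unbounded below, the phase space integrals must be restricted, as they also are in reference [6]. Fix a continuous function $0\le w\le1$ that equals one on $[0,1]$ and vanishes on $[2,\infty)$. For a small fixed $\rho>0$, define the windows

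$$
w_*=w\big((\|\chi-\chi_*\|_B+|m-m_*|)/\rho\big).
$$

The TST rate is the directional flux through $\xi_d=0$, divided by the weight of the well:

$$
\Gamma_d=\frac{F_d}{Z_d},\qquad F_d=\int w_{\rm u}\,\delta(\xi_d)\,(\dot\xi_d)_+\,e^{-H_{d,\varepsilon}/\varepsilon}d\chi,\qquad Z_d=\int w_{\rm s}\,e^{-H_{d,\varepsilon}/\varepsilon}d\chi . \tag{11}
$$

We normalize $d\chi$ so that $\int e^{-\|\chi\|_A^2/\varepsilon}d\chi=1$. Both the Boltzmann factor and the velocity $\dot\xi_d$ are those of the full Hamiltonian (5).

## 3. Results and discussion

### 3.1. Harmonic rate at fixed particle number

Put $\mathcal P_d=(\lambda_d/2\pi)(D_d^{\rm s}/D_d^{\rm u})^{1/2}$.

**Theorem 1.** *The product in equation (1) converges, $\mathcal P_d\to\mathcal P\in(0,\infty)$, and*

$$
\Gamma_d^{\rm h}=\mathcal P_d\;e^{-(\mu_{{\rm s},d}-\mu_{{\rm u},d})\sigma_d}\;e^{-\Delta E_d/\varepsilon}. \tag{12}
$$

*If $\mu_{\rm s}>\mu_{\rm u}$, then $\Gamma_d^{\rm h}\to0$ for every admissible sequence $X_d$. In the oscillator basis, with Euler's constant $\gamma_{\rm E}$,*

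$$
\Gamma_d^{\rm h}\sim\mathcal P\,(e^{\gamma_{\rm E}}d)^{-\theta}\,e^{-\Delta E/\varepsilon}\qquad(d\to\infty).
$$

*Proof.* The product of the $d$ frequencies of the form (6) is

$$
(\det L_{+,d}\det L_{-,d})^{1/2}=e^{\nu_d\sigma_d}D_d^{1/2}\det A_d .
$$

Taking the ratio at the two states gives equation (12), and $\mathcal P_d$ converges by equation (10).

In the oscillator basis, $4\gamma\sigma_d=\ln d+\gamma_{\rm E}+o(1)$. Since $h\phi_*\in L^2$, equation (8) gives $\mu_{*,d}-\mu_*=O(d^{-1/2})$. This yields the power law.

It remains to express $D$ through the exact frequencies. Let $R=(A+\nu)^{-1}$ and write $L_\pm=R^{-1/2}(1+S_\pm)R^{-1/2}$. The operators $S_\pm$ are trace class by the lemma. Evaluating determinants on oscillator subspaces and passing to the limit gives

$$
D^{1/2}=\big[\det(1+S_+)\det(1+S_-)\big]^{1/2}\prod_{j\ge1}\Big(1+\frac{\nu}{4\gamma j}\Big)e^{-\nu/(4\gamma j)} . \tag{13}
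$$

The inverse frequencies are the singular values of $M_+RM_-$, where $M_\pm=(1+S_\pm)^{-1/2}$. Let $p_J$ denote the product of the $J$ largest singular values. Horn's inequality states that $p_J(MM')\le p_J(M)p_J(M')$, and one also has $p_J(1+S)\le e^{\|S\|_1}$ [15].

Replace $M_\pm-1$ by its compression to the first $k$ oscillator modes, and call the resulting operators $M_\pm^{(k)}$. They converge to $M_\pm$ in trace norm. By the two inequalities, the replacement changes $p_J(M_+RM_-)$ by a factor that tends to one as $k\to\infty$, uniformly in $J$. For fixed $k$ and large $J$, the block structure gives

$$
p_J\big(M_+^{(k)}RM_-^{(k)}\big)=p_J(R)\det M_+^{(k)}\det M_-^{(k)} .
$$

Hence $\prod_{j\le J}\omega_j/(4\gamma j+\nu)$ tends to the first factor in equation (13), and

$$
D^{1/2}=\prod_{j\ge1}\frac{\omega_j}{4\gamma j}\,e^{-\nu/(4\gamma j)},
$$

with $\omega_1=\lambda$ at the saddle. The ratio of these products gives equation (1). ∎

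Equation (12) has a simple meaning. At fixed total norm, the thermal cloud removes $\varepsilon\sigma_d$ from the condensate. Since $dE/dn=\mu$ on each stationary branch, the barrier rises by $(\mu_{\rm s}-\mu_{\rm u})\varepsilon\sigma_d$ to first order. The min-max principle gives $4\gamma\sigma_d\le1+\ln d$, so the divergence is at most logarithmic.

### 3.2. Convergence of the full rate

**Theorem 2.** *For every sufficiently small $\rho$ there are $d_0,\varepsilon_0,C$ such that the rate (11), with the norm (4), satisfies*

$$
\left|\frac{\Gamma_d(\varepsilon)}{\mathcal P_d\,e^{-\Delta E_d/\varepsilon}}-1\right|\le C\sqrt\varepsilon\qquad(d\ge d_0,\ \varepsilon\le\varepsilon_0). \tag{14}
$$

*For each $\varepsilon\le\varepsilon_0$, the limit $\Gamma(\varepsilon)=\lim_{d\to\infty}\Gamma_d(\varepsilon)$ exists, is independent of the spaces $X_d$, and obeys equation (1).*

*Proof.* We begin with $Z_d$. Substitute $\chi=\chi_{{\rm s},d}+\sqrt\varepsilon\,\zeta_d$, so that

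$$
m=\|\chi_{{\rm s},d}\|^2+2\sqrt\varepsilon\operatorname{Re}\langle\chi_{{\rm s},d},\zeta_d\rangle+\varepsilon\mathcal N_d .
$$

On the support of the window, for large $d$, we have $\sqrt\varepsilon\|\zeta_d\|_B+\varepsilon|\mathcal N_d|\le C\rho$. Expand $V$ in its two arguments. The terms linear in $\zeta_d$ cancel by stationarity, leaving

$$
\frac{H_{d,\varepsilon}-H(\chi_{{\rm s},d})}{\varepsilon}=\|\zeta_d\|_A^2+I+\mathcal R,\qquad I=\nu_d\mathcal N_d+q_d(\zeta_d),
$$

$$
|\mathcal R|\le C\big(\sqrt\varepsilon\|\zeta_d\|_B+\varepsilon|\mathcal N_d|\big)\Theta\le C\rho\,\Theta .
$$

Here $C$ does not depend on $\rho$. Wherever $w_{\rm s}\ne1$ we have $\Theta\ge c\rho^2/\varepsilon$. It follows that

$$
Z_d=e^{-H(\chi_{{\rm s},d})/\varepsilon}\,\mathbb E\big[w_{\rm s}e^{-I-\mathcal R}\big],\qquad |w_{\rm s}e^{-\mathcal R}-1|\le C_\rho\sqrt\varepsilon\,(1+\Theta)^2e^{C\rho\Theta}. \tag{15}
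$$

Choose $p>1$ so close to one that $1+pT_d\ge c$ for all large $d$. Gaussian integration gives

$$
\mathbb Ee^{-pI}=\big[{\det}_2(1+pT_d)\,e^{p\operatorname{tr}Q_d}\big]^{-1/2}\le C,\qquad \mathbb Ee^{-I}=(D_d^{\rm s})^{-1/2}.
$$

For small $\rho$, Hölder's inequality and part (ii) of the lemma now yield

$$
Z_d=e^{-H(\chi_{{\rm s},d})/\varepsilon}(D_d^{\rm s})^{-1/2}[1+O(\sqrt\varepsilon)] . \tag{16}
$$

For $F_d$ we expand at the saddle. The delta function conditions the field on $\xi_d=0$. This replaces $\zeta_d$ by

$$
\zeta_d-k_d\,\frac{\langle\ell_d,\operatorname{Re}\zeta_d\rangle}{\|k_d\|_A^2},\qquad k_d=A_d^{-1}\ell_d,
$$

and contributes the factor $(\pi\varepsilon)^{-1/2}\|k_d\|_A^{-1}$. The vectors $k_d$ converge in $\mathcal Y$, and $\mathcal N_d$ changes by $O(\|\zeta_d\|_B^2)$. The convergence and the exponential bound in part (ii) of the lemma therefore persist. So does the bound on $\mathbb Ee^{-pI}$, because the variance of $\xi_d$ in the Gaussian measure with form $1+pT_d$ is bounded below.

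The velocity is half the derivative of $H_{d,\varepsilon}$ in the direction $i\ell_d$:

$$
\dot\xi_d=\operatorname{Im}\langle\ell_d,\chi\rangle_A+\tfrac12V'(\chi,m)\big[(i\ell_d,\,2\operatorname{Im}\langle\ell_d,\chi\rangle)\big]=\sqrt\varepsilon\,v+O(\varepsilon\Theta).
$$

Here $v=\langle\ell_d,L_{-,d}\operatorname{Im}\zeta_d\rangle$ is a Gaussian variable of bounded variance. Since the positive part is a Lipschitz function, the argument for equation (16) applies again. It reduces $F_d$ to a Gaussian integral, with relative error $O(\sqrt\varepsilon)$.

In the Gaussian measure of the modified form (6), the variables $\langle\ell_d,\operatorname{Re}\zeta_d\rangle$ and $v$ are independent. By equation (7), their variances are $1/(2\lambda_d^2)$ and $1/2$. The mean of $\delta(\langle\ell_d,\operatorname{Re}\zeta_d\rangle)\,v_+$ is thus $\lambda_d/2\pi$, and

$$
F_d=\frac{\lambda_d}{2\pi}\,e^{-H(\chi_{{\rm u},d})/\varepsilon}(D_d^{\rm u})^{-1/2}[1+O(\sqrt\varepsilon)] . \tag{17}
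$$

Dividing by equation (16) proves equation (14).

At fixed $\varepsilon$, the integrand in equation (15) and its counterpart for $F_d$ converge in probability, by the lemma. Their limits do not depend on the spaces $X_d$. The estimates above bound a moment of order greater than one, so the expectations converge. They are positive by equations (16) and (17). ∎

The windows affect only the error term. No non-resonance condition on the frequencies has been used. The estimate therefore also holds at resonances, where the normal form rates of references [6, 7] have poles.

### 3.3. Probability of collapse

A flux integral does not by itself bound the lifetime, since a trajectory might escape far from the saddle or through high modes. We now show that these routes are negligible.

Fix $W_1>\sup_\Omega W$, and let $\tau$ be the first time at which $W(\psi)\ge W_1$. By conservation of energy, a collapse requires $W\to\infty$, so it cannot occur before $\tau$.

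**Theorem 3.** *Assume (A) and (B), and use the oscillator basis with the norm (4). Draw the initial state from the density $w_{\rm s}e^{-H_{d,\varepsilon}/\varepsilon}/Z_d$ and evolve it with the projected GPE. For sufficiently small $\rho$ and a suitable sign of $\ell$, there are $c,d_0,\varepsilon_0$ such that*

$$
\operatorname{Prob}(\tau\le t)\le\big[t+(1+t)e^{-c/\varepsilon}\big]\,\Gamma_d(\varepsilon)
$$

*for all $t\ge0$, $d\ge d_0$ and $\varepsilon\le\varepsilon_0$.*

*Proof.* The measure $\mathbb M=e^{-H_{d,\varepsilon}/\varepsilon}d\chi\,d\vartheta/2\pi$ on the sphere $\|\psi\|^2=n$ is invariant under the flow. Write $H_{\rm u}=H(\chi_{\rm u})$, and fix $W_0$ with $\sup_\Omega W<W_0<W_1$. After $\rho$, we choose successively small numbers $\varrho,\delta,\eta$, a large integer $K$, and finally $d_0$ and $\varepsilon_0$.

*Paths of low energy.* The Morse lemma in Hilbert space [16] provides coordinates near $\chi_{\rm u}$ in which $H=H_{\rm u}-s^2+\|\mathbf y\|^2$. Let $\mathcal U$ be the set of states with $s^2+\|\mathbf y\|^2\le\varrho^2$.

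For $\delta\ll\varrho^2$, the part of $\partial\mathcal U$ with $E\le E_{\rm u}+\delta$ consists of two connected caps. Since $H+2\lambda^2\xi^2$ has a nondegenerate minimum at $\chi_{\rm u}$, we have $|\xi|\ge c\varrho$ on both caps. The signs of $\xi$ are opposite, as one sees at the points $(\pm\varrho,0)$.

By (B), for small $\delta$, the set $\partial\Omega\cap\{E\le E_{\rm u}+\delta\}$ lies in the interior of $\mathcal U$. Each cap is therefore entirely inside or entirely outside $\Omega$. A path with $E\le E_{\rm u}+\delta$ from $\Omega\setminus\mathcal U$ to $\{W\ge W_0\}$ must cross $\mathcal U$ from an inside cap to an outside cap. We orient $\ell$ so that $\xi$ passes from negative to positive values in this crossing.

*Control of the high modes.* Let $P$ project onto $e_0,\dots,e_K$, and let $P_j$ project onto the modes with $2^{j-1}K<i\le2^jK$. Put $\psi^<=P\psi/\|P\psi\|$ and $\mathcal M=1-\|P\psi\|^2$. Consider the conditions

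$$
\text{(a)}\ \ \|P_j\psi\|_B\le\eta/j^2\ \text{ for all }j\ge1,\qquad\text{(b)}\ \ |\mathcal M|\le\eta,\qquad\text{(c)}\ \ E(\psi^<)\le E_{\rm u}+\delta .
$$

If they hold and $W(\psi^<)\le W_0$, then $\psi^<$ is bounded in $\mathcal H$. Moreover, $\psi$ and $\psi^<$ differ by $O(\eta)$ in $B$, and their coordinates $(\chi,m)$ differ by $O(\eta)$ in $B\times\mathbb R$. These bounds do not depend on $K$. In particular, $\psi$ lies in a fixed ball $\mathcal S=\{\|\psi\|_B\le C_0\}$. We take this ball large enough to contain the support of $w_{\rm s}$.

Inside $\mathcal S$, define the following sets:

- $S_j$, where $\|P_j\psi\|_B\ge\eta/(2j^2)$;
- $S_0$, where $|\mathcal M|\ge\eta/2$;
- $S_E$, where (a) and (b) hold and $E(\psi^<)\ge E_{\rm u}+\delta/2$.

On $\mathcal S$ we have $W\le C_1$, so $\mathbb M$ is at most $e^{C_1/\varepsilon}$ times the Gaussian measure. Part (i) of the lemma and Fernique's theorem give

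$$
\mathbb M(S_j)\le2\exp\big\{[C_1-c\eta^2j^{-4}(2^jK)^{1/8}]/\varepsilon\big\}.
$$

We also have $\mathcal M=\|(1-P)\chi\|^2-\varepsilon\sigma_d$. Applying equation (9) to the modes above $K$, with parameter $\pm\gamma K$, gives

$$
\mathbb M(S_0)\le C_K\exp\big\{[C_1-\gamma K\eta/2]/\varepsilon\big\}.
$$

On $S_E$, the identity $\|P\chi\|_A^2=(1-\mathcal M)[E(\psi^<)-3\gamma+W(\psi^<)]$ implies

$$
\|P\chi\|_A^2-W(\psi)\ge H_{\rm u}+\delta/2-C\eta .
$$

We integrate the high modes against their Gaussian probability measure, and the $K$ low modes over a bounded set. The result is

$$
\mathbb M(S_E)\le C_K\,\varepsilon^{-K}e^{-(H_{\rm u}+\delta/2-C\eta)/\varepsilon}.
$$

On $\mathcal S$, the equation of motion gives $|\langle e_i,\dot\psi\rangle|\le C(1+i)^{3/2}$, since $\|e_i\|_{\mathcal H}\le C(1+i)^{1/2}$. Hence $\|P_j\dot\psi\|_B\le C(2^jK)^3$. While (b) holds, $\mathcal M$ and $E(\psi^<)$ change at rates at most $C_K$.

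Start a trajectory in the support of $w_{\rm s}$, outside all the sets just defined. Stop it when one of (a)–(c) becomes an equality, or when $W(\psi^<)=W_0$. Until then it remains in $\mathcal S$ and satisfies $W(\psi)\le W_0+C\eta<W_1$. It therefore stops before $\tau$.

If it is stopped by (a)–(c), it has spent a time of at least $c\,8^{-j}j^{-2}$ in some $S_j$, or at least $c$ in $S_0$ or $S_E$. Here $c$ depends on $K,\eta,\delta$. By invariance, the time spent in a set $S$ during $[0,t]$ has $\mathbb M$-integral $t\,\mathbb M(S)$. The trajectories stopped in this way before time $t$, together with the excluded initial states, thus have measure at most

$$
C(1+t)\Big[\mathbb M(S_0)+\mathbb M(S_E)+\sum_{j\ge1}8^jj^2\,\mathbb M(S_j)\Big]\le(1+t)\,e^{-(H_{\rm u}+\delta/4)/\varepsilon}. \tag{18}
$$

The last inequality holds for $\eta\ll\delta$, large $K$ and small $\varepsilon$.

*Passage over the saddle.* For every remaining trajectory with $\tau\le t$, the path $\psi^<$ reaches $W=W_0$ while satisfying (c).

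This path starts in $\Omega\setminus\mathcal U$. Indeed, the normalized straight segment from $e^{i\vartheta}\phi_{\rm s}$ to $\psi^<(0)$ stays within $O(\rho)$ of $e^{i\vartheta}\phi_{\rm s}$ in $B$. By convexity of $\langle\psi,h\psi\rangle$, its energy is at most $E_{\rm u}+\delta+O(\rho)$. Property (B), applied with a neighbourhood independent of $\rho$, shows that the segment does not meet $\partial\Omega$.

The path $\psi^<$ therefore crosses $\mathcal U$ as described above. If $\eta\ll\varrho\ll\rho$ and $d$ is large, then $w_{\rm u}=1$ along the actual trajectory during this crossing, and $\xi_d$ traverses an interval around zero. For any sufficiently narrow bump function $b\ge0$ at zero with unit integral,

$$
\int_0^t w_{\rm u}\,b(\xi_d)\,(\dot\xi_d)_+\,dt'\ge1 .
$$

Integrate over $\mathbb M$, use invariance, and let $b$ tend to the delta function. These trajectories have measure at most $tF_d$.

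By equation (17), the bound (18) is at most $(1+t)e^{-c/\varepsilon}F_d$ for large $d$ and small $\varepsilon$. Since $w_{\rm s}\le1$, division by $Z_d$ completes the proof. ∎

### 3.4. Existence of the transition state

Call a positive normalized stationary state *stable* if its second variation is positive definite in the sense of (A). Let $g_{\rm c}$ be the supremum of the values $g\ge0$ for which such a state exists. The critical scattering length is $-g_{\rm c}/8\pi$.

**Theorem 4.** *For every $\gamma>0$ and $\kappa\ge0$ one has $0<g_{\rm c}<\infty$. There is $g_1<g_{\rm c}$ such that (A), (B) and $\mu_{\rm s}>\mu_{\rm u}$ hold for all $g\in(g_1,g_{\rm c})$.*

*Proof.* Let $\phi>0$ be a normalized stationary state with $g\ge0$. It is smooth and rapidly decreasing, and it is the ground state of its mean-field operator. That eigenvalue is simple and isolated, so nearby real stationary states are also positive.

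*Monotonicity.* By Newton's theorem, $\Phi$ decreases, so $U=\gamma^2r^2-2\kappa\Phi-\mu$ is strictly increasing. The function $\mathcal E=\phi'^2-U\phi^2+g\phi^4/2$ tends to zero at infinity and satisfies

$$
\mathcal E'=-\frac4r\phi'^2-U'\phi^2<0 .
$$

Hence $\mathcal E>0$. Wherever $\phi'=0$, this gives $\Delta\phi=(U-g\phi^2)\phi<0$. Every critical point is thus a strict maximum, and $\phi$ is strictly decreasing.

*Zero modes.* For a real variation $v=\phi u$ with $\int\phi^2u=0$, the second variation is

$$
\mathcal Q(v)=\int\phi^2|\nabla u|^2-2g\int\phi^4u^2-4\kappa\int_0^\infty\frac{dr}{r^2}\Big(\int_{|\mathbf r'|<r}\phi^2u\Big)^2 . \tag{19}
$$

Use the enclosed norm $x\in(0,1)$ as the radial variable. Since $u$ has mean zero,

$$
u(x)=\int_0^1(s-1_{x<s})\,u'(s)\,ds,\qquad\int_0^xu=\int_0^1\big(sx-\min(s,x)\big)u'(s)\,ds .
$$

The last two terms of equation (19) therefore take the form $-\iint k(s,t)u'(s)u'(t)\,ds\,dt$.

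We claim that $k>0$ unless $g=\kappa=0$, in which case there is no zero mode. The monopolar contribution is positive, because $sx-\min(s,x)<0$. For the contact term, write the decreasing function $\phi^2$ as a positive superposition of step functions $1_{x<b}$. For $s\le t$, each step contributes

$$
\int_0^b(s-1_{x<s})(t-1_{x<t})\,dx=\begin{cases}b(1-s)(1-t),&b\le s,\\ s(1-t)(1-b),&s\le b\le t,\\ s(1-2t+tb),&t\le b.\end{cases}
$$

All three expressions are positive, which proves the claim.

Replacing $u'$ by $|u'|$, and restoring zero mean, thus strictly lowers $\mathcal Q$ unless $u'$ has one sign. This operation preserves $\mathcal H$, because the first term of equation (19) is equivalent to $\|v\|_{\mathcal H}^2$ on $\phi^\perp$. The same equivalence justifies the kernel formulas by truncation of $u'$.

Consequently, if $\mathcal Q\ge0$, every zero mode has a monotone $u$. By Chebyshev's integral inequality, for every strictly decreasing $f(r)$ of at most polynomial growth,

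$$
\int v\phi f>0\qquad\text{when $u$ is decreasing}. \tag{20}
$$

The kernel of $\mathcal Q$ is then at most one-dimensional. Otherwise it would contain a nonzero element with $\int v\phi r^2=0$.

*The critical coupling.* Denote the kinetic and trap energies by $E_{\rm k},E_{\rm t}$, and the contact and monopolar parts of $W$ by $E_{\rm c},E_{\rm m}$. The dilation $l^{3/2}\phi(lr)$ has energy

$$
l^2E_{\rm k}+l^{-2}E_{\rm t}-l^3E_{\rm c}-lE_{\rm m}. \tag{21}
$$

Varying its derivative at $l=1$ along $v$ gives

$$
\mathcal Q\big(v,\,r\phi'+\tfrac32\phi\big)=\int v\phi\,(2\kappa\Phi-4\gamma^2r^2-g\phi^2).
$$

At $g=0$ the energy has a positive minimizer, by the compact embedding. The bracket on the right is then strictly decreasing, so equation (20) excludes a zero mode. The implicit function theorem gives $g_{\rm c}>0$.

For a stable state, the first derivative of expression (21) vanishes at $l=1$ and the second is non-negative. This yields

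$$
E_{\rm k}\le5E_{\rm t}+E_{\rm m},\qquad 3E_{\rm c}\le8E_{\rm t}+E_{\rm m},\qquad 3\gamma\ge\mu=2E_{\rm t}-\tfrac12E_{\rm c}-\tfrac32E_{\rm m}\ge\tfrac23E_{\rm t}-\tfrac53E_{\rm m}.
$$

Hardy's inequality gives $E_{\rm m}\le2\kappa\sqrt{E_{\rm k}}$. All four energies and $\mu$ are therefore bounded. The bound on $E_{\rm t}$ implies $\int\phi^4\ge c$, so $g$ is bounded too.

The stationary equation now bounds $\|h\phi\|$, so the stable states are precompact in $\mathcal H$. Along a sequence $g\to g_{\rm c}$ they converge to a positive state $\phi_{\rm c}$ with $\mathcal Q\ge0$. This state has a zero mode $v$, since otherwise it could be continued as a stable state beyond $g_{\rm c}$. We choose its sign so that $v/\phi_{\rm c}$ decreases.

*The bifurcation.* The Hessian of $H$ at $\phi_{\rm c}$ is positive apart from this one direction. Lyapunov-Schmidt reduction and the Morse lemma with parameters [16] give local coordinates in which

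$$
H=f(s,g)+\|\mathbf y\|^2 .
$$

The function $f$ is analytic, and the $s$-axis is tangent to $v$. At $(0,g_{\rm c})$ we have $f_s=f_{ss}=0$ and, by equation (20), $f_{sg}=-2\int\phi_{\rm c}^3v<0$.

The nearby stationary states, which are real by conjugation symmetry, therefore form an analytic curve $g=G(s)$. It satisfies $G(0)=g_{\rm c}$ and $G'(0)=0$, and along it $f_{ss}=-f_{sg}G'$. Stability is thus equivalent to $G'>0$.

Stable states accumulate at $s=0$, so $G$ is not constant. The definition of $g_{\rm c}$ rules out $G'>0$ for small $s>0$. By analyticity, $G'<0$ for small $s>0$ and $G'>0$ for small $s<0$.

For $g$ slightly below $g_{\rm c}$, there are consequently two nondegenerate critical points $s_{\rm s}<0<s_{\rm u}$, a minimum and a saddle. Since $f_s$ has the sign of $G(s)-g$, we have $\Delta E>0$. This proves (A).

For (B), fix a small $s_0>0$ and take $\Omega=\{-s_0<s<s_{\rm u},\ \|\mathbf y\|<s_0\}$. We have $f(-s_0,g_{\rm c})>f(0,g_{\rm c})$, and $\Delta E\to0$ as $g\to g_{\rm c}$. For $g$ close to $g_{\rm c}$, the energy on the faces $s=-s_0$ and $\|\mathbf y\|=s_0$ therefore exceeds $E_{\rm u}$ by a positive constant. On the remaining face it equals $E_{\rm u}+\|\mathbf y\|^2$. This proves (B).

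Finally, differentiate the stationary GPE along the curve at $s=0$ and pair it with $\phi_{\rm c}$. By equation (20),

$$
\frac{d\mu}{ds}=-2\int v\phi_{\rm c}\,(g_{\rm c}\phi_{\rm c}^2+2\kappa\Phi)<0 .
$$

Hence $\mu_{\rm s}>\mu_{\rm u}$. ∎

## 4. Summary and outlook

We have extended the TST rate of a BEC with $1/r$-interaction from a few collective modes to the complete radial field. At fixed particle number, enlarging a linear variational space drives the harmonic rate to zero whenever $\mu_{\rm s}>\mu_{\rm u}$. Once the thermal cloud is added to the norm, the full anharmonic rate has a positive limit independent of the basis. Its prefactor (1) requires only the two stationary states and their BdG spectra. The same rate bounds the probability of collapse uniformly in the number of oscillator modes.

These statements are unconditional in an interval above the critical scattering length, for every trap and every $\kappa\ge0$. We have not estimated the length of this interval. Elsewhere they rest on (A), and the bound on the dynamics also on (B).

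Our spaces include Gaussians of fixed widths, but not the variable-width manifold of reference [6]. Theorem 3 gives only a lower bound on the lifetime, since we have not estimated recrossings or the relaxation within the well. As in reference [6], the field is radial and its statistics are classical. Non-radial modes and dipolar interactions will require a further renormalization, because $A^{-1}$ is then no longer Hilbert-Schmidt.
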